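\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb A}
\newcommand{\ben}{\mathbb N}
\newcommand{\beq}{\mathbb Q}
\newcommand{\bez}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\nhat}[1]{\{1,2,\ldots,#1\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An elementary proof of the\\ Hindman-Strauss-Zamboni extension\\
of the Hales-Jewett Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By the Hales-Jewett Theorem, every finite coloring of the words over a finite
alphabet is constant on the instances of some variable word. Hindman, Strauss,
and Zamboni proved that the instances can be placed in any piecewise syndetic
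set while a homomorphic image of the variable word is placed in any
neighborhood of a given idempotent. Their proof rests on the structure theory
of compact right topological semigroups.

We prove their theorem, in both its abstract form and its matrix form, directly
from the definitions. The proof consists of one application of Zorn's Lemma and
one short induction using the pigeonhole principle. It requires neither the
structure theory nor the Hales-Jewett Theorem.
\end{abstract}

\section{Introduction}

Fix a finite nonempty alphabet $\A$ and write $S_0$ for the semigroup of
nonempty words over $\A$ under concatenation. For $n\in\ben$, take distinct
letters $v_1,v_2,\ldots,v_n$ outside $\A$ and write $S_n$ for the semigroup of
those words over $\A\cup\{v_1,v_2,\ldots,v_n\}$ that contain every $v_i$. Given
$\vec x\in\A^n$, substituting $x_i$ for $v_i$ throughout a word $w\in S_n$
produces its instance $w(\vec x)\in S_0$. The Hales-Jewett Theorem \cite{HJ}
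says that each finite coloring of $S_0$ is constant on the instances of some
$w\in S_1$.

Hindman, Strauss, and Zamboni \cite{HSZ} showed that one can control a
homomorphic image of $w$ at the same time. For instance, the number of
occurrences of $v_1$ can be required to be a sum of terms, with distinct
indices, of a prescribed sequence. Their general results use the following
notions.

\begin{definition}\label{defpair}
Let $S$ and $T$ be subsemigroups of a semigroup $S\cup T$ in which $T$ is a two
sided ideal.
\begin{itemize}
\item[(a)] A {\it retraction\/} is a homomorphism from $S\cup T$ to $S$ that
fixes each point of $S$.
\item[(b)] A homomorphism $\phi$ from $T$ to a semigroup is
{\it $S$-independent\/} if $\phi(sw)=\phi(ws)=\phi(w)$ for all $s\in S$ and
$w\in T$.
\end{itemize}
\end{definition}

The basic example is $S=S_0$ and $T=S_n$. A homomorphism $\nu:S_n\to S_0$ is
{\it $S_0$-preserving\/} if $\nu(sw)=s\nu(w)$ and $\nu(ws)=\nu(w)s$ for all
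$s\in S_0$ and $w\in S_n$. This says exactly that $\nu$, extended by the
identity on $S_0$, is a retraction. Each map $w\mapsto w(\vec x)$ is of this
kind.

For a subset $A$ and an element $s$ of a semigroup $S$, put
$s^{-1}A=\{x\in S:sx\in A\}$; in additive notation this set is $-s+A$. A set
$D\subseteq S$ is {\it piecewise syndetic\/} if, for some finite nonempty
$G\subseteq S$, the set $\bigcup_{t\in G}t^{-1}D$ contains a translate $Hx$,
with $x\in S$, of every finite $H\subseteq S$. (This is the usual definition.
It is used in \cite{HSZ} alongside the equivalent one in terms of the smallest
ideal of $\beta S$; see \cite[Theorem 4.40]{HS}.)

A semigroup $C$ with a topology is {\it right topological\/} if all the maps
$x\mapsto xa$ are continuous. Its {\it topological center\/} consists of those
$a$ for which $x\mapsto ax$ is continuous as well. For a semigroup $(X,+)$, an
{\it idempotent of $\beta X$\/} is an ultrafilter $p$ on $X$ such that
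$\{x\in X:-x+B\in p\}\in p$ for every $B\in p$. We write
$\omega=\ben\cup\{0\}$.

Here are the abstract form and the matrix form of the main theorem of
\cite{HSZ}. They are Theorems 2.4 and 2.10 in the July 2018 arXiv version,
whose numbering we follow.

\begin{theorem}[Hindman, Strauss, and Zamboni]\label{thabstract}
Let $S$ and $T$ be as in Definition \ref{defpair}, let $C$ be a compact right
topological semigroup, and let $\phi:T\to C$ be an $S$-independent homomorphism
with values in the topological center of $C$. Let $p$ be an idempotent in the
closure of $\phi[T]$. For every neighborhood $U$ of $p$, every piecewise
syndetic $D\subseteq S$, and every finite nonempty set $F$ of retractions, some
$w\in T$ satisfies $\phi(w)\in U$ and $\nu(w)\in D$ for all $\nu\in F$.
\end{theorem}

In \cite{HSZ} the closure of $\phi[T]$ appears as $\phi[\beta T]$, the range of
the continuous extension of $\phi$.

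\begin{theorem}[Hindman, Strauss, and Zamboni]\label{thmatrix}
Let $k,m,n\in\ben$ and let $(X,+)$ be a commutative semigroup. Let $M$ be a
$k\times m$ matrix whose entries lie in $\omega$ if $X$ is not cancellative, in
$\beq$ if $X$ embeds in a direct sum of copies of $\beq$, and in $\bez$ in the
remaining case. Let $\tau_1,\tau_2,\ldots,\tau_m:S_n\to X$ be $S_0$-independent
homomorphisms, and let $\psi(w)$ be the column with entries
$\tau_1(w),\tau_2(w),\ldots,\tau_m(w)$. Let $p_1,p_2,\ldots,p_k$ be idempotents
of $\beta X$ such that $\{M\psi(w):w\in S_n\}$ meets
$B_1\times\cdots\times B_k$ for every choice of sets $B_i\in p_i$.

Then for every such choice, every piecewise syndetic $D\subseteq S_0$, and
every finite nonempty set $F$ of $S_0$-preserving homomorphisms from $S_n$ to
$S_0$, some $w\in S_n$ satisfies $M\psi(w)\in B_1\times\cdots\times B_k$ and
$\nu(w)\in D$ for all $\nu\in F$.
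\end{theorem}

The proof in \cite{HSZ} develops an argument of Blass from \cite{BBH}. It is
brief, but draws on a good deal of theory: the extension of products and
homomorphisms to Stone-\v Cech compactifications, the existence of an
idempotent in the intersection of a left ideal and a right ideal, the order on
idempotents, and the fact that a piecewise syndetic set has a central
translate. Chakraborty and Goswami \cite{CG} gave a combinatorial treatment of
a variant of Theorem \ref{thmatrix} in which $D$ is a $J$-set. To reach
piecewise syndetic sets by that route one must also know that they are
$J$-sets, a theorem which already contains the Hales-Jewett Theorem.

The proof below uses none of these results. Its point is to carry the condition
on $\phi(w)$ through an induction on the number of retractions. The inductive
step forms a product of consecutive words chosen earlier and multiplies it by
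an element of $S$. Idempotence of $p$ controls $\phi$ on the product, and
$S$-independence makes the extra factor irrelevant. So no idempotent other than
the given one is ever needed.

The devices that we combine are known. Lemma \ref{null} is the dual form, for
arbitrary semigroups, of an argument with maximal translation invariant filters
that Di Nasso \cite{D1} used to prove van der Waerden's Theorem. As he explains,
such filters correspond to minimal left ideals. The induction in Lemma
\ref{focus} is color focusing, which goes back to van der Waerden and to
\cite{HJ}, arranged as in the topological proof of the multidimensional van der
Waerden Theorem by B\l aszczyk, Plewik, and Turek \cite{BPT}. An induction on
the number of retractions, carried out with products of ultrafilters as in
\cite{D2}, was recently used by Ghosh \cite{G} for Koppelberg's abstract
Hales-Jewett Theorem \cite{K}; that statement concerns colorings and involves
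no homomorphism $\phi$. Finally, the way we shrink the sets $U_j$ comes from
the Galvin-Glazer proof of the Finite Sums Theorem
(see \cite[Chapter 5]{HS}).

Section \ref{seccomb} contains the whole combinatorial argument. In Section
\ref{secapp} we check that Theorems \ref{thabstract} and \ref{thmatrix} are
special cases of its conclusion.

\section{The combinatorial theorem}\label{seccomb}

Throughout this section $S$ and $T$ are as in Definition \ref{defpair}. We let
$S^1$ be $S$ with an identity $1$ adjoined, and put $1^{-1}A=A$ for
$A\subseteq S$. Note that $s^{-1}(t^{-1}A)=(ts)^{-1}A$ for all $s,t\in S^1$.

\begin{definition}
A {\it null family\/} is a family $\cN$ of subsets of $S$, with
$\emptyset\in\cN$ and $S\notin\cN$, which is closed under subsets, finite
unions, and the maps $A\mapsto s^{-1}A$ for $s\in S$. When $\cN$ is given, a
subset of $S$ is {\it large\/} if it is not in $\cN$.
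\end{definition}

Large sets are nonempty, and supersets of large sets are large.

\begin{lemma}\label{null}
Let $D$ be a piecewise syndetic subset of $S$. There is a null family with
respect to which
\begin{itemize}
\item[(a)] $D$ is large, and
\item[(b)] for each large $A$ there is a finite $G\subseteq S^1$ such that,
whenever $B$ is large and $y\in S$, the set $B\cap(ty)^{-1}A$ is large for some
$t\in G$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the finite set $G_0\subseteq S$ witness that $D$ is piecewise syndetic, and
put $E=S\setminus\bigcup_{t\in G_0}t^{-1}D$. The choice of $G_0$ says that no
finite union of sets $s^{-1}E$, with $s\in S$, is all of $S$. So the subsets of
these finite unions form a null family. By Zorn's Lemma it is contained in a
maximal null family $\cN$.

(a) For any $s\in S$ we have $S=s^{-1}E\cup\bigcup_{t\in G_0}(ts)^{-1}D$. Thus
$D\in\cN$ would imply $S\in\cN$.

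(b) Consider all subsets of sets $N\cup\bigcup_{t\in G}t^{-1}A$, where
$N\in\cN$ and $G\subseteq S^1$ is finite. They form a family which has the
three closure properties and contains $\cN\cup\{A\}$. By maximality, $S$
belongs to it, say $S=N\cup\bigcup_{t\in G}t^{-1}A$. Applying $y^{-1}$ to this
equation gives
\[
B\subseteq y^{-1}N\cup\bigcup_{t\in G}\big(B\cap(ty)^{-1}A\big)\,.
\]
Since $B$ is large and $y^{-1}N$ is not, some $B\cap(ty)^{-1}A$ is large.
\end{proof}

The next notion is standard; see for example \cite{Kr}.

\begin{definition}
A filter $\cU$ on a semigroup $R$ is {\it idempotent\/} if, for every
$U\in\cU$, the set $U^\star=\{a\in U:a^{-1}U\in\cU\}$ belongs to $\cU$.
\end{definition}

Since $U\subseteq V$ implies $U^\star\subseteq V^\star$, it is enough to check
this condition on a base of $\cU$.

\begin{lemma}\label{focus}
Let $\phi:T\to R$ be an $S$-independent homomorphism, and let $\cU$ be an
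idempotent filter on $R$ all of whose members meet $\phi[T]$. Fix a null family
satisfying Lemma \ref{null}(b), and let $F$ be a finite set of retractions.
For every large $A$ and every $U\in\cU$ there exists $w\in T$ such that
$\phi(w)\in U$ and
\[
\{x\in S:\nu(w)x\in A\text{ for all }\nu\in F\}
\]
is large.
\end{lemma}

\begin{proof}
We use induction on $|F|$. If $F=\emptyset$, the displayed set is $S$, so any
$w$ with $\phi(w)\in U$ will do. Assume the statement for $F$, and let $\mu$ be
one more retraction. Let $A$ and $U$ be given, and take $G$ for $A$ from Lemma
\ref{null}(b).

Put $A_0=A$ and $U_0=U$. For $j=1,2,\ldots,|G|+1$ in turn, apply the induction
hypothesis to the large set $A_{j-1}$ and to $U_{j-1}^\star\in\cU$. This gives
$w_j\in T$ such that $\phi(w_j)\in U_{j-1}^\star$ and
\[
B_j=\{x\in S:\nu(w_j)x\in A_{j-1}\text{ for all }\nu\in F\}
\]
is large. Put $y_j=\mu(w_1w_2\cdots w_j)$, choose $t_j\in G$ so that
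$A_j=B_j\cap(t_jy_j)^{-1}A$ is large, and put
$U_j=U\cap\phi(w_j)^{-1}U_{j-1}\in\cU$. By construction,
\begin{itemize}
\item[(1)] $\phi(w_j)\in U_{j-1}$ and $\phi(w_j)U_j\subseteq U_{j-1}$,
\item[(2)] $\nu(w_j)A_j\subseteq A_{j-1}$ for all $\nu\in F$, and
\item[(3)] $t_jy_jA_j\subseteq A$.
\end{itemize}

By the pigeonhole principle there are $i<j$ with $t_i=t_j$. Let
\[
w=t_iy_i\,w_{i+1}\cdots w_j\,.
\]
Since $t_iy_i\in S$, we have $w\in T$ and
$\phi(w)=\phi(w_{i+1})\cdots\phi(w_j)$. Applying (1) from right to left, we get
$\phi(w)\in U_i\subseteq U$. For $\nu\in F$, statements (2) and (3) give
\[
\nu(w)A_j=t_iy_i\,\nu(w_{i+1})\cdots\nu(w_j)A_j\subseteq t_iy_iA_i\subseteq A\,.
\]
For the new retraction, $t_i=t_j$ and (3) give
\[
\mu(w)A_j=t_iy_i\,\mu(w_{i+1}\cdots w_j)A_j=t_jy_jA_j\subseteq A\,.
\]
As $A_j$ is large, $w$ is as required for $F\cup\{\mu\}$.
\end{proof}

\begin{theorem}\label{thfilter}
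Let $\phi:T\to R$ be an $S$-independent homomorphism, and let $\cU$ be an
idempotent filter on $R$ all of whose members meet $\phi[T]$. For every
$U\in\cU$, every piecewise syndetic $D\subseteq S$, and every finite set $F$ of
retractions, some $w\in T$ satisfies $\phi(w)\in U$ and $\nu(w)\in D$ for all
$\nu\in F$.
\end{theorem}

\begin{proof}
Take a null family for $D$ from Lemma \ref{null}. Since large sets are
nonempty, Lemma \ref{focus} with $A=D$ yields $u\in T$ and $x\in S$ such that
$\phi(u)\in U$ and $\nu(u)x\in D$ for all $\nu\in F$. Let $w=ux\in T$. Then
$\phi(w)=\phi(u)$ and $\nu(w)=\nu(u)x$ for all $\nu\in F$.
\end{proof}

\section{Compact semigroups and matrices}\label{secapp}

For each of the two theorems it remains only to name the filter.

\begin{proof}[Proof of Theorem \ref{thabstract}]
Let $R=\phi[T]$, and let $\cU$ consist of the sets $V\cap R$ with $V$ a
neighborhood of $p$. These sets are nonempty because $p$ is in the closure of
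$R$, and they form a filter on $R$.

Let $V$ be an open neighborhood of $p$. The set $W=\{a\in V:ap\in V\}$ is open
because $C$ is right topological, and contains $p$ because $pp=p$. If
$a\in W\cap R$, then $a$ is in the topological center, so $\{x\in C:ax\in V\}$
is a neighborhood of $p$. Its intersection with $R$ is $a^{-1}(V\cap R)$,
computed in $R$. Hence $W\cap R\subseteq(V\cap R)^\star$, and $\cU$ is
idempotent. Now apply Theorem \ref{thfilter} to $U\cap R$.
\end{proof}

Compactness of $C$ played no part, so that hypothesis may be dropped from
Theorem \ref{thabstract}.

\begin{proof}[Proof of Theorem \ref{thmatrix}]
Let $Y\supseteq X$ be the commutative semigroup in which the entries of
$M\psi(w)$ are computed. In the three cases of the theorem it is, respectively,
$X$ with an identity adjoined if necessary, the direct sum of copies of $\beq$,
and the group of differences of $X$. Then $\phi(w)=M\psi(w)$ defines an
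$S_0$-independent homomorphism from $S_n$ to $R=Y^k$.

Let $\cU$ be the filter on $R$ having as a base the boxes
$B=B_1\times\cdots\times B_k$ with $B_i\in p_i$. By hypothesis its members meet
$\phi[S_n]$. Given such a box, let $B_i'=\{x\in B_i:-x+B_i\in p_i\}$, the
translates being computed in $X$. Then $B_i'\in p_i$ because $p_i$ is
idempotent. For $\vec a\in B_1'\times\cdots\times B_k'$ we have
\[
-\vec a+B\supseteq(-a_1+B_1)\times\cdots\times(-a_k+B_k)\in\cU\,.
\]
Hence $B_1'\times\cdots\times B_k'\subseteq B^\star$, and $\cU$ is idempotent.
Extend each $\nu\in F$ by the identity on $S_0$ and apply Theorem
\ref{thfilter} with $S=S_0$, $T=S_n$, and $U=B$.
\end{proof}

Commutativity was needed only to deal with $M$. For an arbitrary semigroup $X$,
the same proof with $R=X^m$ and $\phi=\psi$ gives \cite[Theorem 2.8]{HSZ}.

We close with the example mentioned in the introduction, which is
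\cite[Corollary 2.5]{HSZ} and includes the Hales-Jewett Theorem. Its proof now
involves no ultrafilter at all.

\begin{corollary}
Let $\langle x_t\rangle_{t=1}^\infty$ be a sequence in $\ben$. Each finite
coloring of $S_0$ is constant on the instances of some $w\in S_1$ in which the
number of occurrences of $v_1$ is $\sum_{t\in H}x_t$ for a finite nonempty
$H\subseteq\ben$.
\end{corollary}

\begin{proof}
Let $\phi(w)$ be the number of occurrences of $v_1$ in $w$. This is an
$S_0$-independent homomorphism from $S_1$ onto $(\ben,+)$. Let $V_m$ be the set
of sums $\sum_{t\in H}x_t$ with $H$ finite and nonempty and $\min H\geq m$. If
$a$ is such a sum, then $-a+V_m\supseteq V_{1+\max H}$, so the sets $V_m$ are a
base for an idempotent filter. Take a null family from Lemma \ref{null} with
$D=S=S_0$. Since $S_0$ is large, so is some color class $A$. Lemma \ref{focus},
applied to the substitution maps, yields $u\in S_1$ and $s\in S_0$ with
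$\phi(u)\in V_1$ and $u(b)s\in A$ for all $b\in\A$. Let $w=us$.
\end{proof}

\end{document}
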